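\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{ndef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact Characterization of the Achievable AoI Distributions in Energy Harvesting Status Update Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a transmitter that stores randomly harvested energy in a battery of size $B$ and spends it on status updates. Existing analyses either find the distribution of the Age of Information (AoI) under a fixed discipline or minimize one average of the AoI. We determine the set of all AoI distributions that causal admission control can achieve. The result holds for every $B$, for Poisson or at-will updates, and for any service time distribution with finite mean. The set is given by an explicit convex formula in $B$ parameters, and every policy is dominated in stochastic order by a deterministic policy with $B$ monotone thresholds. For instantaneous updates, a scalar recursion gives the smallest battery that meets any prescribed bound on the whole AoI tail. For exponential service, we also find an optimal policy among all causal policies, including those that store updates or suspend service. With update, service and energy rates $\lambda$, $\mu$ and $\eta<\mu$, the least probability of exceeding a deadline $x$ decays in $x$ with exponent $\min\{\lambda,\mu[1-(1-\eta/\mu)^B]\}$. No single policy has a tail exponent above $\min\{\lambda,\mu,\eta\}$. Hence no policy is optimal in stochastic order when $B\ge2$ and energy is the bottleneck.
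\end{abstract}

\section{Introduction}
Monitoring and control applications need recent information about a remote process. The usual measure of recency is the AoI \cite{kaul}, which is the time since the freshest delivered update was generated. Requirements on the AoI are often statistical. For example, it may be allowed to exceed one deadline for one percent of the time, and a longer deadline for one millionth of the time. Such requirements are hard to meet with an energy harvesting (EH) transmitter, because energy spent to keep the AoI small now is unavailable during a later shortage.

Abd-Elmagid and Dhillon \cite{AD} computed the moment generating function (MGF) of the AoI for an EH transmitter under three queueing disciplines, and argued that a design based on the mean alone is unreliable. They left the construction of age-optimal policies open, and suggested stochastic ordering as an approach. Behind that problem is a more basic question: \emph{which AoI distributions can a given battery support, and which policies achieve them?} This is the question we address.

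\subsection{Related Work}
One line of work evaluates fixed disciplines. Farazi, Klein and Brown \cite{far1,far2} found the average AoI of an EH server with a finite battery and exponential service. The MGFs in \cite{AD} cover last-come-first-served service with no preemption (LCFS-NP), with preemption in service (LCFS-PS), and with preemption in waiting (LCFS-PW). Inoue \emph{et al.} \cite{inoue} gave a general formula for the stationary AoI distribution and applied it to queues without energy constraints.

A second line optimizes one average. Yates \cite{lazy}, Sun \emph{et al.} \cite{wait}, and Sun and Cyr \cite{cyr} showed the value of waiting when service times are random. Their models have at most an average rate constraint, and no finite battery. For a finite battery with at-will updates and zero service time, Wu, Yang and Wu \cite{wu} solved the case $B=1$, and Arafa \emph{et al.} \cite{arafa} minimized the average AoI for every $B$. In the same model, Bacinoglu \emph{et al.} \cite{bac} proved that each nondecreasing penalty in a broad class is minimized by some monotone threshold policy. This is the closest earlier result, and the form of our policies comes from \cite{arafa,bac}. Rafiee and Ozel \cite{raf} studied thresholds for accepting updates at an EH receiver with a unit or infinite battery.

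Optimization beyond averages has been studied without a battery. Bedewy, Sun and Shroff \cite{bed} proved that preemptive service of the newest update is optimal in stochastic order for exponential servers. Li, \.{I}nce and Uysal \cite{li} recently optimized preemption for general service times, including quantiles and the conditional value at risk of the AoI under an average cost budget. To our knowledge, the set of achievable AoI distributions has not been determined for a general finite battery, even with zero service time. Table \ref{t:lit} summarizes the position.

\begin{table}[h]
\centering
\caption{Analysis and Optimization of AoI With a Finite Battery.}\label{t:lit}
\begin{tabular}{|l|c|c|}\hline
 & Zero service time & Random service time\\ \hline
Evaluation of given policies & \cite{wu,bac} & \cite{far1,far2,AD}\\ \hline
Optimal policy for one average & \cite{wu,arafa,bac} & This paper\\ \hline
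All achievable distributions & This paper & This paper\\ \hline
\end{tabular}
\end{table}

\subsection{Contributions}
We use the energy model of \cite{AD} and consider two classes of policies. A gate policy decides which updates to admit to an idle server. An unrestricted policy may also store updates and suspend service.

{\it The achievable AoI distributions.} Theorem \ref{th:main} gives the exact set of AoI tails that gate policies achieve, for general service times and every battery size. It also shows that each policy is dominated by one threshold policy at all deadlines simultaneously. The minimization of an average penalty therefore becomes a convex program in $B$ variables. In particular, this solves the update-or-wait problem of \cite{lazy,wait} for a finite battery.

{\it The exact battery size for a freshness specification.} In the model of \cite{wu,arafa,bac}, Theorem \ref{th:battery} decides by a scalar recursion whether any given tail bound can be met.

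{\it Age-optimal policies for the system of \cite{AD}.} Theorem \ref{th:dp} gives an optimal unrestricted policy for each moment, each violation probability, and the MGF.

{\it The best possible reliability.} Theorem \ref{th:rel} gives the exponent of the least violation probability in closed form for both classes. It implies that a stochastically optimal policy, which exists without energy constraints \cite{bed}, need not exist with them.

\subsection{Organization}
Sections \ref{s:model} and \ref{s:prob} describe the model and the method. Section \ref{s:region} characterizes the achievable distributions, Section \ref{s:unres} treats unrestricted policies, and Section \ref{s:rel} derives the exponents. Section \ref{s:num} gives examples and Section \ref{s:con} concludes. The main proofs are in the Appendix.

\section{System Model}\label{s:model}
\subsection{Network Model}
A transmitter sends time-stamped updates to a destination through one server. Energy packets arrive as a Poisson process of rate $\eta$. The battery holds $B\ge1$ packets, and its content is called the \emph{level}. A packet that finds the battery full is lost. The server can work only when the level is positive, and each delivery removes one packet.

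Updates are generated as an independent Poisson process of rate $\lambda$. We also allow $\lambda=\infty$, which means that updates are generated at will; then $1/\lambda=0$. The AoI $\Delta(t)$ is $t$ minus the generation time of the freshest delivered update. The system starts with an idle server, a fixed level and a fixed finite AoI. A policy is \emph{causal} if its decisions depend only on the past and on independent randomization. It need not be stationary.

\subsection{Policies Considered in This Paper}
\begin{itemize}
\item {\it Gate policies.} While the server is idle, the transmitter causally opens and closes a gate, which must be closed at level $0$. An update that finds the gate closed is dropped. One that finds it open is \emph{admitted} and starts a busy period. If $\lambda=\infty$, admission occurs as soon as the gate opens.

A busy period lasts for a time $S$ and ends with the delivery of an update of age $Z\le S$. The pair $(S,Z)$ has a fixed law with $\E S<\infty$. It is independent of the history at admission and of the energy arrivals. Under LCFS-NP, $Z=S$ is the service time. Under LCFS-PS, later updates replace the one in service, and $(S,Z)$ describes the resulting busy period.

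As in \cite{AD}, harvesting may be allowed only when the server is idle, or at any time. The number $K$ of energy packets harvested in a busy period is $0$ in the first mode. In the second, it is Poisson with mean $\eta S$ given $(S,Z)$.

\item {\it Unrestricted policies.} Here $\lambda<\infty$, service is exponential with rate $\mu$, and harvesting is allowed at any time. The transmitter may keep any updates, and may causally start, switch or suspend service. We represent service by an independent Poisson clock of rate $\mu$: a delivery occurs at each \emph{tick} at which the server is working. A policy may disregard some of its energy, so this class contains all the systems of \cite{AD} and the gated versions of LCFS-NP and LCFS-PS.
\end{itemize}

\begin{ndef}
Let $\infty=\tau_0>\tau_1\ge\dots\ge\tau_B\ge0$. The \emph{threshold policy} $\tau$ is the gate policy that, at level $b$, keeps the gate of the idle server open exactly when $\Delta(t)\ge\tau_b$.
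\end{ndef}

\section{Problem Statement and Solution Approach}\label{s:prob}
\subsection{Problem Statement}
The AoI tail of a policy $\pi$ is
\begin{align}\label{tail}
\bar F^\pi(x)=\limsup_{T\to\infty}\frac1T\int_0^T\Pp(\Delta(t)>x)\,dt,\qquad x\ge0.
\end{align}
A function $G$ is \emph{achievable} if some gate policy has $\bar F^\pi(x)\le G(x)$ for all $x$. Our main goal is to find all achievable $G$.

\subsection{Level Crossing Bounds}
The method is to bound the whole AoI distribution in terms of $B$ numbers. Let $r=(r_0,\dots,r_{B-1})$, where $r_j$ will be the rate of admissions at level $j+1$. Put
\[
D_b=r_0+\dots+r_b,\qquad \nu=D_{B-1},
\]
with $r_b=D_b=0$ for $b<0$. Let $X$ be exponential with rate $\lambda$, and let $X=0$ if $\lambda=\infty$. Let $Y$ be the sum of $X$ and an independent copy of $S$, taken independent of $(S,Z,K)$. Write $m=\E Y$.

Suppose that an update is admitted at level $j+1$ and the gate then stays closed. When the AoI after the delivery reaches $\max(t,Z)$, the level is
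\begin{align}\label{Q}
Q_j(t)=\min\{\min(j+K,B-1)+N_t,\;B\},
\end{align}
where $N_t$ is Poisson with mean $\eta(t-Z)^+$ given $(S,Z,K)$. Let $P_{jb}(t)=\Pp(Q_j(t)\le b)$. For $0\le b<B$, define
\begin{align}\label{c}
c_b(t)=\frac1\eta\Big[\sum_{j\le b}r_jP_{jb}(t)-D_{b-1}\Big]-\frac{r_{b-1}}\lambda,\qquad L_b=c_0+\dots+c_b.
\end{align}
For the full battery, define
\begin{align}\label{LB}
L_B(t)=1-\nu\big(m+\E(t-Z)^+\big),\qquad c_B=L_B-L_{B-1}.
\end{align}

We use two properties of these functions. First, for $b<B$ we have $P_{jb}'(t)=-\eta\Pp(Z\le t,Q_j(t)=b)$ almost everywhere. Hence each $c_b$ is Lipschitz, and almost everywhere
\begin{align}\label{w}
-c_b'(t)=w_b(t):=\sum_{j}r_j\Pp(Z\le t,\,Q_j(t)=b),\qquad 0\le b\le B.
\end{align}

Second, for $b<B-1$ the sum in (\ref{c}) equals $\E D_{b-K-N_t}$. For $b=B-1$ it has the extra term $\E[\one\{N_t=0\}(D_b-D_{b-K})]$. Adding over the levels gives
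\begin{align}\label{sign}
\eta L_b(t)=A_{b0}(t)D_b-\sum_{k=1}^bA_{bk}(t)D_{b-k},\qquad 0\le b<B,
\end{align}
where, for $k\ge1$,
\begin{align*}
A_{b0}(t)&=P_{bb}(t)=\begin{cases}\Pp(K+N_t=0),&b<B-1,\\ \Pp(N_t=0),&b=B-1,\end{cases}\\
A_{bk}(t)&=\Pp(K+N_t>k)+\one\{b=B-1\}\,\Pp(K=k,N_t=0)+\one\{k=1\}\,\eta/\lambda.
\end{align*}
These coefficients are continuous and nonnegative, and $A_{b0}(t)\ge A_{00}(t)\ge\Pp(K=0)e^{-\eta t}>0$.

For a gate policy, let $r_j^T$ be the expected number of admissions at level $j+1$ in $[0,T]$, divided by $T$. Let $\gamma_b^T(t)$ be the expected fraction of $[0,T]$ in which the server is idle, the gate is closed, the level is $b$, and the AoI exceeds $t$.

\begin{lemma}\label{lem}
Under any gate policy, every sequence $T\to\infty$ has a subsequence along which $r^T\to r$ and $\gamma_b^T\to\gamma_b$ pointwise. With $C=\sum_{b=0}^B\gamma_b$, the limits satisfy $\nu\le\eta$ and
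\begin{align}\label{bounds}
\gamma_b\ge c_b\quad(b<B),\qquad C\ge L_B,\qquad C(0)=L_B(0).
\end{align}
Along this subsequence, the average in (\ref{tail}) converges for every $x$ to
\begin{align}\label{Psi}
\Psi_{\nu,C}(x)=\nu\,\E\big(Y-(x-Z)^+\big)^++\E\,C\big((x-Y)^+\big).
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{a:lem}.\end{IEEEproof}

This suggests the definitions
\begin{align}\label{Phi}
C_r=\max_{0\le b\le B}L_b,\qquad \Phi_r=\Psi_{\nu,C_r},\qquad
\mathcal P=\{r\ge0:\ L_b(0)\le L_B(0)\text{ for all }b<B\}.
\end{align}
Each $L_b(t)$ is affine in $r$, so $\Phi_r(x)$ is convex and continuous in $r$. By (\ref{sign}), $\mathcal P$ is a bounded polytope. Lemma \ref{lem} shows that every gate policy has $\bar F^\pi\ge\Phi_r$ for some $r\in\mathcal P$. We next show that every such bound is achievable.

\section{The Achievable AoI Distributions}\label{s:region}
\subsection{The Distribution Under a Threshold Policy}
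\begin{prop}\label{p:eval}
For a threshold policy $\tau$, the linear equations
\begin{align}\label{lin}
c_b(\tau_b)=0,\qquad 1\le b\le B,
\end{align}
have a unique solution $r$. It lies in $\mathcal P$ and has $r_0>0$. The limit in (\ref{tail}) exists and equals $\Phi_r$. Moreover, $C_r=L_b$ between $\tau_{b+1}$ and $\tau_b$, where $\tau_{B+1}=0$.
\end{prop}
\begin{IEEEproof}See Appendix \ref{a:eval}.\end{IEEEproof}

\begin{cor}
For $s>0$, the MGF of the AoI under a threshold policy is
\begin{align}\label{mgf}
M(s)=\nu\,\E[e^{sZ}]\,\frac{\E[e^{sY}]-1}{s}+\E[e^{sY}]\sum_{b=0}^B\int_0^{\tau_b}e^{st}w_b(t)\,dt.
\end{align}
\end{cor}
\begin{IEEEproof}
The first term of $\Phi_r(x)$ is $\nu\E\int_0^Y\one\{Z+u>x\}du$. By Proposition \ref{p:eval} and (\ref{w}), the second is $\sum_b\int_0^{\tau_b}\Pp(t+Y>x)w_b(t)dt$.
\end{IEEEproof}

\begin{remark}
With zero thresholds and $K=0$, (\ref{lin}) gives $r_b=r_0(\eta/\lambda)^b$. For exponential service, (\ref{mgf}) then reduces to Theorems 1 and 3 of \cite{AD}. In either harvesting mode, (\ref{lin}) is solved by forward substitution and one normalization.
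\end{remark}

\subsection{General Service Times}
The following recursion turns a bound into a policy. For a nonnegative function $C$, let
\begin{align}\label{rec}
d_b[C]=\inf_{t\ge0}\frac{\eta C(t)+\sum_{k=1}^bA_{bk}(t)\,d_{b-k}[C]}{A_{b0}(t)},\qquad 0\le b<B.
\end{align}
Apart from the term $\eta C$ and the infimum, this has the form of the classical recursion for chains of M/G/1 type \cite{ram}. By (\ref{sign}) and induction,
\begin{align}\label{comp}
L_b\le C\ \text{ for all }b<B\quad\Longrightarrow\quad D_b\le d_b[C]\ \text{ for all }b<B.
\end{align}

\begin{prop}\label{p:con}
Fix $\nu>0$, which determines $L_B$. Let $C$ be nonnegative, nonincreasing and right-continuous, with $C\ge L_B$ and $C(0)=L_B(0)$. If $d_{B-1}[C]\ge\nu$, then some threshold policy has rates $r$ with $\sum_jr_j=\nu$ and $C_r\le C$.
\end{prop}
\begin{IEEEproof}See Appendix \ref{a:con}.\end{IEEEproof}

We can now state the main result.

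\begin{theorem}\label{th:main}
For every $B\ge1$, every $\lambda\in(0,\infty]$, every busy period law, and either harvesting mode, the following are equivalent for a function $G$:
\begin{enumerate}
\item[(a)] $G$ is achievable;
\item[(b)] there is $r\in\mathcal P$ such that, for all $x\ge0$,
\[
G(x)\ge\nu\,\E\big(Y-(x-Z)^+\big)^++\E\max_{0\le b\le B}L_b\big((x-Y)^+\big);
\]
\item[(c)] some threshold policy $\tau$ has $\bar F^\tau\le G$.
\end{enumerate}
In particular, for every gate policy $\pi$ there is a threshold policy $\tau$ with $\bar F^\tau(x)\le\bar F^\pi(x)$ for all $x$.
\end{theorem}
\begin{IEEEproof}
Lemma \ref{lem} gives (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is immediate. Assume (b). If $\nu=0$, then $\Phi_r\equiv1$ and any threshold policy will do. Otherwise, $C_r$ is continuous, nonincreasing by (\ref{w}), and nonnegative since $L_0\ge0$. It satisfies the other hypotheses of Proposition \ref{p:con} by (\ref{Phi}) and (\ref{comp}). We obtain a threshold policy with rates $r'$, the same $\nu$, and $C_{r'}\le C_r$. Its tail is $\Phi_{r'}\le\Phi_r\le G$.
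\end{IEEEproof}

\begin{remark}
The dominating policy does not depend on the performance criterion. Randomization, time sharing and memory therefore give no benefit for any objective and any family of constraints that are monotone in the tail. Examples are quantiles, the conditional value at risk, and the mean subject to several deadline constraints.
\end{remark}

For a nondecreasing $f\ge0$, let $J_f(\pi)=\limsup_{T}T^{-1}\E\int_0^Tf(\Delta(t))dt$. Let $\xi$ denote an independent exponential variable of rate $\eta$.

\begin{cor}
Suppose that $\E\int_0^{h+Z+\xi+Y}f(a)da<\infty$ for all $h>0$. Then a threshold policy minimizes $J_f$ over all gate policies, and the minimum is the value of the convex program
\[
\min_{r\in\mathcal P}\ f(0)+\int_{[0,\infty)}\Phi_r(x)\,df(x).
\]
\end{cor}
\begin{IEEEproof}
The AoI spends no time in a countable set, so we may take $f$ left-continuous. Then $f(a)=f(0)+\int\one\{a>x\}df(x)$. Lemma \ref{lem} and Fatou's lemma give the lower bound. Fatou's lemma and compactness show that the program has a minimizer, and Theorem \ref{th:main} gives a threshold policy that dominates it.

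Under that policy, the AoI just before a delivery is stochastically at most $h+Z+\xi+Y$, where $h=\tau_1+\Delta(0)$. This also holds conditionally on the history at the admission that led to the previous delivery. For $T\ge1$, the average in (\ref{tail}) is therefore at most $(\eta+B+1)\E(h+Z+\xi+Y-x)^+$. This is integrable against $df$, so dominated convergence applies.
\end{IEEEproof}

\begin{remark}
If energy is removed at admission instead of delivery, replace $B-1$ by $B$ in (\ref{Q}) and use the coefficients for $b<B-1$ also at $b=B-1$. The proofs are unchanged.
\end{remark}

\subsection{Instantaneous Updates}
When $\lambda=\infty$ and $S=0$, we have $\Phi_r=C_r$, and the parameter $r$ can be eliminated.

\begin{theorem}\label{th:battery}
Let $\lambda=\infty$ and $S=0$. Let $G:[0,\infty)\to[0,1]$ be nonincreasing and right-continuous. With $N_t$ Poisson of mean $\eta t$, define
\begin{align}\label{rec0}
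d_b=\inf_{t\ge0}e^{\eta t}\Big[\eta G(t)+\sum_{k=1}^b\Pp(N_t>k)\,d_{b-k}\Big],\qquad b=0,1,\dots
\end{align}
Then $G$ is achievable with a battery of size $B$ if and only if
\begin{align}\label{test}
d_{B-1}\ge\nu_G:=\sup_{t>0}\frac{1-G(t)}t.
\end{align}
Furthermore, the tail of every threshold policy with $\tau_B>0$ is minimal: no other achievable function lies below it.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{a:battery}.\end{IEEEproof}

The sequence (\ref{rec0}) does not depend on $B$. The smallest sufficient battery is the number of terms needed to reach $\nu_G$.

\section{Age-Optimal Unrestricted Policies}\label{s:unres}
We now let the transmitter store updates and suspend service. The age $z$ of the newest update at the transmitter then becomes part of the state.

\begin{theorem}\label{th:dp}
Let $f\ge0$ be nondecreasing, with $f(a)=O(e^{sa})$ for some $0<s<\min\{\lambda,\mu,\eta\}$. There are functions $\infty\ge\tau_1(z)\ge\dots\ge\tau_B(z)\ge z$ such that the following rule minimizes $J_f$ over all unrestricted policies: at level $b\ge1$, serve the newest update if $\Delta(t)>\tau_b(z)$, and stay idle otherwise.
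\end{theorem}
\begin{IEEEproof}See Appendix \ref{a:dp}.\end{IEEEproof}

Theorem \ref{th:main} also determines the distributions in this class up to one exponential term. Let $W_\tau$ have the AoI distribution of the threshold policy $\tau$ in the auxiliary gate system with $S=0$ and update rate $\mu$.

\begin{cor}\label{c:sand}
For every unrestricted policy $\pi$ there is $\tau$ with $\bar F^\pi(x)\ge\Pp(W_\tau>x)$ for all $x$. Conversely, for every $\tau$, some unrestricted policy has tail $\Pp(W_\tau+X>x)$, where $X$ is independent and exponential with rate $\lambda$.
\end{cor}
\begin{IEEEproof}
The AoI is at least the time since the last delivery. That time is the AoI of a gate policy in the auxiliary system: the ticks are its updates, the gate is open while the server works, and the real updates are independent randomization. Theorem \ref{th:main} gives the first claim.

For the second, run $\tau$ in the auxiliary system and send the newest update at each admitted tick, even if it was sent before. The delivery times are then independent of the update process. Given these times, the age of the last delivered update at its delivery is exponential with rate $\lambda$, apart from an initial effect that vanishes.
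\end{IEEEproof}

\section{The Best Achievable Reliability}\label{s:rel}
In this section, service is exponential with rate $\mu$ and $\lambda<\infty$. For a class of policies, let $p(x)=\inf_\pi\bar F^\pi(x)$ be the least probability of violating the deadline $x$. Define
\[
I_B(\kappa)=\kappa\Big[1-\big((1-\eta/\kappa)^+\big)^B\Big].
\]

\begin{theorem}\label{th:rel}
For gate policies with LCFS-NP or LCFS-PS service, in either harvesting mode,
\begin{align}\label{expg}
\lim_{x\to\infty}-\frac1x\log p(x)=I_B(\min\{\lambda,\mu\}).
\end{align}
For unrestricted policies,
\begin{align}\label{expu}
\lim_{x\to\infty}-\frac1x\log p(x)=\min\{\lambda,I_B(\mu)\}.
\end{align}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{a:rel}.\end{IEEEproof}

\begin{remark}
If $\eta<\kappa=\min\{\lambda,\mu\}$, the exponent (\ref{expg}) is attained by the geometric thresholds $\tau_b=x(1-\eta/\kappa)^b$. Each added battery unit closes a fraction $\eta/\kappa$ of the remaining gap to $\kappa$. For small $\eta$ the exponent is close to $B\eta$, whereas the MGFs in Theorems 1--4 of \cite{AD} have a pole at $s=\eta$ for every $B$.
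\end{remark}

\begin{cor}
Every fixed policy in these classes satisfies $\limsup_{x\to\infty}-x^{-1}\log\bar F^\pi(x)\le\min\{\lambda,\mu,\eta\}$. If $B\ge2$ and $\eta<\min\{\lambda,\mu\}$, none of the classes contains a policy that minimizes $\bar F^\pi(x)$ for all $x$.
\end{cor}
\begin{IEEEproof}
The bounds $\lambda$ and $\mu$ follow from (\ref{expu}). Corollary \ref{c:sand} and Proposition \ref{p:eval}, applied to the auxiliary system, give $\bar F^\pi(x)\ge L_0(x)=r_0e^{-\eta x}/\eta$ with $r_0>0$. Under the stated conditions, both (\ref{expg}) and (\ref{expu}) exceed $\eta$.
\end{IEEEproof}

\section{Numerical Results}\label{s:num}
Consider instantaneous updates with $\eta=1$ and the two requirements $\bar F(2)\le10^{-2}$ and $\bar F(4)\le10^{-6}$. Here $G$ is a step function and $\nu_G=0.495$. Each infimum in (\ref{rec0}) is attained at $t\in\{0,2,4\}$, and
\[
(d_0,\dots,d_4)\approx(5.46\times10^{-5},\ 2.76\times10^{-3},\ 0.086,\ 0.459,\ 1).
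\]
Thus $B=5$ is necessary and sufficient. The same test gives $B=3$ for the first requirement alone and $B=4$ for the second alone. Sizing the battery for the more demanding requirement is therefore not enough. A transmitter that sends whenever it has energy has tail $e^{-x}$, and meets neither requirement for any $B$.

For exponential service, take $\lambda=\mu=1$ and $\eta=0.2$. The optimal exponents for $B=1,2,5,10$ are about $0.20$, $0.36$, $0.67$ and $0.89$. Ungated LCFS-PS has exponent $0.2$ in all four cases.

\section{Conclusion}\label{s:con}
This paper determined which AoI distributions an EH transmitter with a finite battery can achieve by admission control. The admission rates at the $B$ battery levels bound the whole distribution, and threshold policies achieve every such bound. For exponential service, we also found optimal unrestricted policies and their violation exponent. The battery can raise this exponent by a factor of up to $B$, but only if the policy is tuned to the deadline.

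For transmitters that store updates, our description of the achievable distributions is exact only up to the exponential term in Corollary \ref{c:sand}. An explicit formula for that set remains open.

\appendix
\subsection{Proof of Lemma \ref{lem}}\label{a:lem}
Write $\nu^T=\sum_jr_j^T$ and $C^T=\sum_b\gamma_b^T$. Each admission requires its own energy packet, so $\nu^T\le\eta+B/T$. During an idle period the AoI grows at unit speed. Hence $\gamma_b^T$ is Lipschitz with constant $\nu^T+1/T$, and the subsequence exists by the Arzel\`a--Ascoli theorem.

We repeatedly use the compensation formula: the expected number of Poisson points in a predictable set of times is the rate times the expected length of the set. In particular, the expected fraction of time with an open gate at level $b$ is $r^T_{b-1}/\lambda$.

{\it Levels below $B$.} Fix $b<B$ and $t\ge0$. A \emph{cycle} runs from one admission to the next. For a cycle that starts at level $j+1$, compute $Q_j(t)$ from its busy period and the energy arrivals after that period, as if the gate stayed closed. Given the history at the admission, $Q_j(t)\le b$ has probability $P_{jb}(t)$. If $Q_j(t)\le b$ and the cycle ends, then one of the following occurs:
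\begin{enumerate}
\item[(E1)] the next admission is at a level at most $b$;
\item[(E2)] the level rises from $b$ to $b+1$ in the idle period, at an AoI above $t$.
\end{enumerate}
Indeed, the level cannot fall in an idle period, and it cannot exceed $b$ until the AoI has passed $\max(t,Z)$.

The expected number of events (E2) per unit time is $\eta$ times the fraction of time spent idle at level $b$ with AoI above $t$. That fraction is at most $\gamma_b^T(t)+r^T_{b-1}/\lambda$. At most one cycle is unfinished at time $T$. Counting cycles and taking limits gives
\begin{align}\label{cross}
\sum_{j\le b}r_jP_{jb}(t)\le D_{b-1}+\eta\big(\gamma_b(t)+r_{b-1}/\lambda\big),
\end{align}
which is $\gamma_b\ge c_b$.

{\it The bound $L_B$.} The busy time in $[0,T]$ is at most $\sum_iS_i$, where the sum is over admissions by time $T$. For any $h>0$, it is at least $\sum_i\min(S_i,h)-h$. By Wald's identity, its expected fraction tends to $\nu\E S$. The open fraction tends to $\nu/\lambda$, so $C(0)=1-\nu m$. An idle period that starts at AoI $Z$ spends at most $(t-Z)^+$ at AoI values up to $t$. Therefore
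\begin{align}\label{top}
C(0)-C(t)\le\nu\E(t-Z)^+,
\end{align}
which completes (\ref{bounds}).

{\it The tail.} Fix $x$, and let $H_S(a)=\E(x-a-S)^+$ and $H_Y(a)=\E(x-a-Y)^+$. Then $-H_Y'(a)=\Pp(Y\le x-a)$ almost everywhere. If $\lambda<\infty$, we also have $-H_Y'=\lambda(H_S-H_Y)$, because $H_Y(a)=\E H_S(a+X)$.

Condition on the history at a delivery that sets the AoI to $z$. Let $\zeta\le\infty$ be the AoI at the next admission. Split $[z,\zeta)$ into the sets $\mathcal C$ and $\mathcal O$ of AoI values at which the gate is closed and open. The compensation formula gives
\[
\E\int_{\mathcal O}(-H_Y')\,da=\E[H_S(\zeta)-H_Y(\zeta)].
\]
If $\lambda=\infty$, both sides are zero. Substituting into $H_Y(z)-H_Y(\zeta)=\int_z^\zeta(-H_Y')da$ yields
\[
\E H_S(\zeta)=H_Y(z)-\E\int_{\mathcal C}\Pp(Y\le x-a)\,da.
\]
The expected time with $\Delta\le x$ before the next delivery is therefore
\[
(x-z)^+-\E H_S(\zeta)=\E\min\{Y,(x-z)^+\}+\E\int_{\mathcal C}\Pp(Y\le x-a)\,da.
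\]
Sum this over the deliveries whose busy periods start by time $T$. The boundary terms at $0$ and $T$ are $O(x)$, since an interval between deliveries spends at most $x$ with $\Delta\le x$. Thus the expected fraction of time with $\Delta\le x$ is
\[
\nu^T\,\E\min\{Y,(x-Z)^+\}+C^T(0)-\E\,C^T\big((x-Y)^+\big)+O(x/T).
\]
Taking limits and using $C(0)=1-\nu\E Y$ gives (\ref{Psi}).\hfill\IEEEQED

\subsection{Proof of Proposition \ref{p:eval}}\label{a:eval}
Take any subsequence as in Lemma \ref{lem}. Let $b<B$ and $t\le\tau_b$. At levels up to $b$, the gate is closed until the AoI reaches $t$. Hence each of (E1) and (E2) implies $Q_j(t)\le b$. The two events are disjoint, and all open time at level $b$ has AoI at least $t$. So (\ref{cross}) is an equality, and $\gamma_b(t)=c_b(t)$.

For $t\le\tau_B$, the gate is closed at every level until the AoI reaches $t$. Then (\ref{top}) is also an equality, and $\gamma_B(t)=L_B(t)-L_{B-1}(t)=c_B(t)$.

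Since $\gamma_b(t)=0$ for $t\ge\tau_b$, the limit $r$ solves (\ref{lin}). Each $c_b$ is nonincreasing, so $\gamma_b=c_b^+$. For $t$ between $\tau_{b+1}$ and $\tau_b$, we have $c_i(t)\ge0$ for $i\le b$ and $c_i(t)\le0$ for $i>b$. Consequently $C(t)=L_b(t)=C_r(t)$ there, and the limiting tail is $\Phi_r$.

Because $P_{bb}>0$, the first $B-1$ equations in (\ref{lin}) determine each $r_b$ as a fixed multiple of $r_0$. The last then has the form $1-kr_0=0$ for a constant $k$. A solution exists and is nonnegative, so it is unique and $r_0>0$. All subsequential limits therefore agree.\hfill\IEEEQED

\subsection{Proof of Proposition \ref{p:con}}\label{a:con}
{\it Step 1: Reduction to $d_{B-1}[C]=\nu$.} Each $d_b$ is nondecreasing and positively homogeneous in $C$. For $0<\theta\le1$, let $C^\theta=\max\{\theta C,L_B\}$. If $\theta<\theta'$, then $C^\theta\le C^{\theta'}\le(\theta'/\theta)C^\theta$. Hence $d_{B-1}[C^\theta]$ is continuous in $\theta$.

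Evaluating (\ref{rec}) at one fixed $t$ with $L_B(t)\le0$ shows that $d_{B-1}[C^\theta]=O(\theta)$. Since $C^1=C$, some $\theta$ has $d_{B-1}[C^\theta]=\nu$. The function $C^\theta\le C$ satisfies all the hypotheses, so we replace $C$ by it.

Set $D_b=d_b[C]$ and $r_b=D_b-D_{b-1}$. Define $c_b$ and $L_b$ from this $r$, whose sign is not yet known. By (\ref{sign}), (\ref{rec}) and the hypothesis on $L_B$,
\begin{align}\label{below}
L_b\le C,\qquad 0\le b\le B.
\end{align}

{\it Step 2: The rates are nonnegative.} If $D_0=0$, then $A_{b0}\ge A_{00}$ and (\ref{rec}) give $D_b=0$ for all $b$ by induction. This contradicts $\nu>0$, so $r_0>0$.

Let $1\le b<B$, and assume $r_j\ge0$ for $j<b$. Then $D_{b-1}>0$. The ratio in (\ref{rec}) is lower semicontinuous, because $C$ is nonincreasing and right-continuous. It tends to infinity with $t$, because $A_{b0}\to0$ and $A_{b1}\to1+\eta/\lambda$. The infimum is thus attained at some $t_b$, where $L_b(t_b)=C(t_b)$. By (\ref{below}),
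\begin{align}\label{inter}
c_b(t_b)\ge0\ge c_{b+1}(t_b).
\end{align}
The first inequality reads
\[
r_bP_{bb}(t_b)\ge\sum_{j<b}r_j\big(1-P_{jb}(t_b)\big)+\frac\eta\lambda r_{b-1}\ge0.
\]
So $r_b\ge0$, and the induction continues.

{\it Step 3: The thresholds.} Let $z_0$ be the essential infimum of $Z$. For $t>z_0$ and $0\le b\le B$,
\[
w_b(t)\ge r_0\Pp(Z<t,\,K=0,\,N_t=b)>0.
\]
By (\ref{w}), each $c_b$ is constant on $[0,z_0]$ and strictly decreasing afterwards.

For $1\le b<B$, we have $c_b(0)\ge0$ by (\ref{inter}), and $\lim_{t\to\infty}c_b(t)\le-D_{b-1}/\eta<0$. Also $c_B(0)=C(0)-L_{B-1}(0)\ge0$, and $c_B(t)\to-\infty$. So each $c_b$ with $1\le b\le B$ has a unique zero $\tau_b$ in $[z_0,\infty)$. By (\ref{inter}),
\[
\tau_b\ge\max(t_b,z_0)\ge\tau_{b+1},\qquad 1\le b<B.
\]
Hence $\tau$ is a threshold policy. Our vector $r$ solves (\ref{lin}), so by Proposition \ref{p:eval} it is the rate vector of this policy. Finally, (\ref{below}) gives $C_r\le C$.\hfill\IEEEQED

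\subsection{Proof of Theorem \ref{th:battery}}\label{a:battery}
Here $Y=Z=K=0$, $L_B(t)=1-\nu t$, and $d_b=d_b[G]$. If $G$ is achievable, then $C_r\le G$ for some $r\in\mathcal P$. The inequality $L_B\le G$ gives $\nu\ge\nu_G$, and (\ref{comp}) gives $d_{B-1}\ge\nu$.

Conversely, assume (\ref{test}). Then $\nu_G$ is finite, so $G(0)=1$. If $\nu_G=0$, then $G\equiv1$, which is achievable. Otherwise apply Proposition \ref{p:con} with $\nu=\nu_G$ and $C=G$.

For minimality, let $r$ belong to a threshold policy with $\tau_B>0$. Suppose that $C_{r'}\le C_r$ for some $r'\in\mathcal P$, and mark the quantities of $r'$ by primes. At $t=\tau_B$ we get $1-\nu't\le1-\nu t$, so $\nu'\ge\nu$. For $b<B$, take $t=\tau_{b+1}>0$, where $C_r(t)=L_b(t)$. Then (\ref{sign}) gives
\[
A_{b0}(t)(D_b'-D_b)\le\sum_{k=1}^bA_{bk}(t)(D'_{b-k}-D_{b-k}),
\]
and all these coefficients are positive. By induction, $D_b'\le D_b$ for all $b$. Since $D'_{B-1}\ge D_{B-1}$, the inequality for $b=B-1$ forces $D'=D$. Thus $r'=r$.\hfill\IEEEQED

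\subsection{Proof of Theorem \ref{th:dp}}\label{a:dp}
We propagate inequalities through event operators, a method surveyed in \cite{koole}, and then let the discount rate vanish, as in \cite{bac}.

Replacing each delivered update by the newest one changes no energy use and does not increase the AoI. We may therefore assume that only the newest update is served. The state is $(a,z,b)$, where $a\ge z$ is the AoI and $b$ is the level. With $\Lambda=\lambda+\eta+\mu$ and a discount rate $\alpha\in(0,1)$, define
\begin{align*}
\mathcal SV(a,z,b)&=\min\{V(a,z,b),\,V(z,z,b-1)\},\\
\mathcal JV(a,z,b)&=\lambda V(a,0,b)+\eta V(a,z,\min(b+1,B))+\mu\,\mathcal SV(a,z,b),\\
\mathcal TV(a,z,b)&=\int_0^\infty e^{-(\alpha+\Lambda)u}\big[f(a+u)+\mathcal JV(a+u,z+u,b)\big]du.
\end{align*}
The second entry of the minimum is omitted when $b=0$.

{\it Step 1: Discounted costs.} Consider the reference policy that serves exactly when the battery is full. Extend the Poisson processes to negative times. From time $t$, look back to the last tick, then past $B$ energy arrivals, and then to the preceding update. The distance $R_t$ covered is a sum of $B+2$ independent exponential variables.

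If $R_t<t$, a delivery has followed that update, since otherwise the battery would be full at the tick. So $\Delta(t)\le\Delta(0)+R_t$ in all cases. Consequently, for some $p>1$, $\sup_t\E f(\Delta(t))^p$ is finite under the reference policy, locally uniformly in the initial state.

The function $\mathcal T^n0$ is the least discounted cost up to the $n$th Poisson event. It increases to a finite limit $V_\alpha$, and $\mathcal TV_\alpha=V_\alpha$ by monotone convergence. The policy that attains the minimum in $\mathcal SV_\alpha$ costs at most $V_\alpha$. Thus $V_\alpha$ is the optimal discounted cost. By the reference policy, $\alpha V_\alpha(0,0,B)$ is bounded in $\alpha$.

{\it Step 2: Structure.} For a function $V$ and $0\le b<B$, write $\delta(a,z,b)=V(a,z,b)-V(a,z,b+1)$, and put $\delta(\cdot,\cdot,-1)=\infty$. Let $\mathcal V$ be the set of functions $V$ such that:
\begin{itemize}
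\item $V$ is nondecreasing in $a$ and in $z$;
\item $\delta$ is nonnegative and nondecreasing in $a$;
\item $\delta(a,z,b)\le\delta(a',z,b-1)$ for all $a,a'\ge z$.
\end{itemize}
This convex cone is closed under pointwise limits and contains $f(a)$. It is preserved by the substitutions $(a,z)\to(a+u,z+u)$, $z\to0$, and $b\to\min(b+1,B)$.

It is also preserved by $\mathcal S$. Monotonicity in $a$ and $z$ is clear. Let $y=V(a,z,b)-V(z,z,b)$. Delivery is strictly better at level $b+1$ when $y>\delta(a,z,b)$, and at level $b$ when $y>\delta(z,z,b-1)$. The three resulting cases give
\[
\mathcal SV(a,z,b)-\mathcal SV(a,z,b+1)=\operatorname{median}\{\delta(a,z,b),\,y,\,\delta(z,z,b-1)\}.
\]
This is nondecreasing in $a$ and lies in $[\delta(a,z,b),\delta(z,z,b-1)]$. The corresponding difference at $(a',z,b-1)$ is at least $\delta(a',z,b-1)\ge\delta(z,z,b-1)$. So $\mathcal SV\in\mathcal V$, and therefore $V_\alpha\in\mathcal V$.

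{\it Step 3: Vanishing discount.} Let $h_\alpha=V_\alpha-V_\alpha(0,0,B)\ge0$. Run two systems on the same Poisson processes: the reference policy from $(a,z,b)$, and the optimal policy from $(0,0,B)$. Let $\sigma$ be the first time at which the latest $B+3$ events are, in order, $B$ energy arrivals, an update, a tick and an energy arrival. This time has an exponential tail.

At $\sigma$, the first system has a full battery and has delivered the newest update. By Step 2, its value is at most that of the second. Hence $h_\alpha(a,z,b)\le\E\int_0^\sigma f(\Delta(t))dt$ under the reference policy. By H\"older's inequality and Step 1, $h_\alpha$ is locally bounded, uniformly in $\alpha$.

Let $\partial$ denote the derivative in the direction $(1,1)$ of $(a,z)$. The equation $V_\alpha=\mathcal TV_\alpha$ gives
\[
\partial h_\alpha=(\alpha+\Lambda)h_\alpha+\alpha V_\alpha(0,0,B)-f-\mathcal Jh_\alpha
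\]
in integrated form, and the right side is locally bounded. Together with monotonicity in $a$ and $z$, this makes the $h_\alpha$ locally equi-Lipschitz. Along a sequence $\alpha\to0$, we therefore have $h_\alpha\to h\in\mathcal V$ locally uniformly and $\alpha V_\alpha\to g$ for a constant $g$. The limit satisfies $h\ge0$ and $\partial h+\mathcal Jh-\Lambda h=g-f$.

Consider the policy that serves when $h(a,z,b)-h(z,z,b-1)>0$. The state is bounded on $[0,T]$, so Dynkin's formula shows that $\E\int_0^Tf(\Delta(t))dt$ is at most $gT$ plus the initial value of $h$. Thus $J_f\le g$ for this policy. For any policy, the Abelian inequality gives $J_f\ge\limsup_{\alpha\to0}\alpha V_\alpha\ge g$. So the policy is optimal.

Finally, since $h\in\mathcal V$ is continuous, $h(a,z,b)-h(z,z,b-1)$ is continuous and nondecreasing in $a$, nondecreasing in $b$, and nonpositive at $a=z$. This gives the thresholds.\hfill\IEEEQED

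\subsection{Proof of Theorem \ref{th:rel}}\label{a:rel}
Write $u\lesssim v$ if $u\le k(1+x)^kv$, where $k$ depends only on $\lambda,\mu,\eta$ and $B$. Steps 1--3 treat the gate systems with $\kappa=\min\{\lambda,\mu\}$, and also the auxiliary system of Corollary \ref{c:sand} with $\kappa=\mu$. In all of them, $Z$ is stochastically at most an exponential variable of rate $\kappa$, and
\[
m\le2/\kappa,\qquad e^{-\kappa y}\le\Pp(Y\ge y)\le(1+\kappa y)e^{-\kappa y}.
\]
Since $\nu\le\eta$ for every policy, the first term of (\ref{Psi}) is at most $\eta\E(Y+Z-x)^+\lesssim e^{-\kappa x}$.

{\it Step 1: The case $\eta\ge\kappa$.} For $r\in\mathcal P$ we have $\nu m\le1$, and
\[
\Phi_r(x)\ge\nu\E(Y-x)^++(1-\nu m)\Pp(Y\ge x)\ge\tfrac12e^{-\kappa x}.
\]
With zero thresholds, $C_r(t)=c_0(t)\le\Pp(N_t=0)=\Pp(Z+\xi>t)$. Hence $\Phi_r(x)\lesssim e^{-\kappa x}$, and the exponent is $\kappa$.

For $\eta<\kappa$, put $q=1-\eta/\kappa$, $t_b=xq^b$ and $I_b=\kappa(1-q^b)$. Then
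\begin{align}\label{ids}
\kappa(x-t_b)=xI_b,\qquad \eta t_b=x(I_{b+1}-I_b).
\end{align}

{\it Step 2: Converse for $\eta<\kappa$.} Let $r\in\mathcal P$ and $\varepsilon=\Phi_r(x)$. Since $\varepsilon\ge C_r(t_b)\Pp(Y\ge x-t_b)$, we have $C_r(t_b)\le\varepsilon e^{xI_b}$. The coefficients $A_{bk}$ are bounded, so $L_b(t_b)\le C_r(t_b)$ and (\ref{sign}) give
\[
D_b\lesssim e^{\eta t_b}\Big(\varepsilon e^{xI_b}+\sum_{j<b}D_j\Big).
\]
By (\ref{ids}) and induction, $D_b\lesssim\varepsilon e^{xI_{b+1}}$. Now $L_B(t_B)\le C_r(t_B)$ gives
\[
1\le C_r(t_B)+\nu(m+x)\lesssim\varepsilon e^{xI_B}.
\]

{\it Step 3: Achievability for $\eta<\kappa$.} Take $\tau_b=t_b$ for $b\ge1$. Since $\E e^{\eta Z}<\infty$, we have $P_{jb}(t)\le\Pp(N_t<B)\lesssim e^{-\eta t}$ for $t\le x$ and $b<B$. So (\ref{lin}) gives $D_{b-1}\lesssim e^{-\eta t_b}D_b$. Starting from $D_{B-1}\le\eta$, we obtain $D_b\lesssim e^{-x(I_B-I_{b+1})}$. For $b<B$ and $t\le t_b$, it follows from (\ref{ids}) that
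\[
c_b(t)\lesssim D_be^{-\eta t}\lesssim e^{-xI_B+\kappa(x-t_b)+\eta(t_b-t)}\le e^{-xI_B+\kappa(x-t)}.
\]
The final bound also holds for $b=B$ and $t\le t_B$, where it is at least $1$. Since $C_r=\sum_bc_b^+$, we get $C_r(t)\lesssim e^{-xI_B+\kappa(x-t)}$ on $[0,x]$. Finally $\E e^{\kappa\min(Y,x)}\lesssim1$, so $\Phi_r(x)\lesssim e^{-xI_B}$. This proves (\ref{expg}).

{\it Step 4: Unrestricted policies.} The AoI is at least the age of the newest update, so $p(x)\ge e^{-\lambda x}$. Corollary \ref{c:sand} and Steps 1--2 bound the exponent by $I_B(\mu)$. If $\lambda\ge\mu$ or $\lambda\le\eta$, gate policies already attain (\ref{expu}).

It remains to treat $\eta<\lambda<\mu$. Define $q$, $t_b$ and $I_b$ with $\kappa=\mu$. Use the policy that serves the newest update when it is undelivered, the level is $b\ge1$, and $\Delta\ge t_b$. Once the server starts, it works until the next delivery. Each delivered update was generated after the previous delivery. Hence any three consecutive deliveries span a time of at least $t_B$.

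Let $\ell=\mu/\eta$, fix $T>(4\ell+1)x$, and consider the window $[T-(4\ell+1)x,T]$. Divide the part before $T-x$ into four intervals of length $\ell x$. Except with probability $\lesssim e^{-\mu x}$, each interval contains at least $B+2\lceil\ell/q^B\rceil+2$ points of each of the three Poisson processes. We work on this event.

The second interval has at most $2\lceil\ell/q^B\rceil+2$ deliveries, so the battery is full at some time in it. The next delivery leaves level $B-1$. It occurs by $T-x$, because the third interval contains an update and the fourth contains a tick. Since the first interval contains an update, this delivery and all later ones carry updates generated in the window.

Call an open interval a \emph{void} of one of the three processes if it contains no point of that process. Its \emph{weight} is its length times the rate of the process. We claim that $\Delta(T)>x$ implies that the window contains at most $3B+2$ voids, disjoint within each process, of total weight at least $x\min\{\lambda,I_B\}$.

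Let the last delivery by $T$ carry an update generated at $g<T-x$. Suppose that it occurs at $g+z$ and leaves level $j$. Let $\zeta$ be the smaller of $x$ and the AoI at which the server next starts. Then $(g+\zeta,g+x)$ contains no tick. If $(g,g+\zeta)$ contains no update, these two voids have weight $\lambda\zeta+\mu(x-\zeta)\ge\lambda x$, as required.

Otherwise, $\zeta>z$ and an undelivered update was waiting just before $g+\zeta$. Thus $\zeta\le t_{j'}$, where $j'\ge j$ is the level at that moment; recall that $t_0=x$. If $j'=B$, the tick void has weight at least $\mu(x-t_B)=xI_B$. If $j'<B$, then $(g+z,g+\zeta)$ splits into at most $B$ energy voids. Together with the update void $(g,g+z)$ and the tick void, their weight is
\[
\lambda z+\eta(\zeta-z)+\mu(x-\zeta)\ge\eta t_j+\mu(x-t_j)=xI_{j+1}.
\]

In this last case, for each $b$ with $j<b<B$, take the last delivery by $T$ that leaves a level of at least $b$. The next delivery leaves a level below $b$. So the first leaves exactly $b$, and no energy arrives between the two. If the first carries an update of age $z'$, we obtain an update void of length $z'$ and an energy void of length at least $t_b-z'$. Their weight is at least $\eta t_b=x(I_{b+1}-I_b)$. Voids of the same process obtained from different deliveries are disjoint. The total weight is at least $xI_B$, which proves the claim.

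Shrink each void to integer endpoints, discarding any that become empty. This loses a bounded amount of weight and leaves polynomially many possible families. A fixed family of total weight $v$ consists of voids with probability $e^{-v}$. A union bound gives $\Pp(\Delta(T)>x)\lesssim e^{-x\min\{\lambda,I_B\}}$ uniformly in $T$, which proves (\ref{expu}).\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{AD} M. A. Abd-Elmagid and H. S. Dhillon, ``Closed-form characterization of the MGF of AoI in energy harvesting status update systems,'' \emph{IEEE Trans. Inf. Theory}, 2022, arXiv:2105.07074.
\bibitem{far1} S. Farazi, A. G. Klein, and D. R. Brown III, ``Average age of information for status update systems with an energy harvesting server,'' in \emph{Proc. IEEE INFOCOM Workshops}, 2018.
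\bibitem{far2} S. Farazi, A. G. Klein, and D. R. Brown III, ``Age of information in energy harvesting status update systems: When to preempt in service?'' in \emph{Proc. IEEE ISIT}, 2018.
\bibitem{inoue} Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, ``A general formula for the stationary distribution of the age of information and its application to single-server queues,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{lazy} R. D. Yates, ``Lazy is timely: Status updates by an energy harvesting source,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{wait} Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, and N. B. Shroff, ``Update or wait: How to keep your data fresh,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{cyr} Y. Sun and B. Cyr, ``Sampling for data freshness optimization: Non-linear age functions,'' \emph{J. Commun. Netw.}, 2019.
\bibitem{wu} X. Wu, J. Yang, and J. Wu, ``Optimal status update for age of information minimization with an energy harvesting source,'' \emph{IEEE Trans. Green Commun. Netw.}, 2018, arXiv:1706.05773.
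\bibitem{arafa} A. Arafa, J. Yang, S. Ulukus, and H. V. Poor, ``Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies,'' \emph{IEEE Trans. Inf. Theory}, 2020, arXiv:1806.07271.
\bibitem{bac} B. T. Bacinoglu, Y. Sun, E. Uysal, and V. Mutlu, ``Optimal status updating with a finite-battery energy harvesting source,'' \emph{J. Commun. Netw.}, 2019, arXiv:1905.06679.
\bibitem{raf} P. Rafiee and O. Ozel, ``Active status update packet drop control in an energy harvesting node,'' arXiv:1911.01407, 2019.
\bibitem{bed} A. M. Bedewy, Y. Sun, and N. B. Shroff, ``Optimizing data freshness, throughput, and delay in multi-server information-update systems,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{li} A. Li, Y. \.{I}nce, and E. Uysal, ``Optimal preemption: Guaranteeing information freshness in mean age and beyond,'' arXiv:2611.26378, 2026.
\bibitem{ram} V. Ramaswami, ``A stable recursion for the steady state vector in Markov chains of M/G/1 type,'' \emph{Stochastic Models}, 1988.
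\bibitem{koole} G. Koole, ``Monotonicity in Markov reward and decision chains: Theory and applications,'' \emph{Found. Trends Stoch. Syst.}, vol. 1, no. 1, 2006.
\end{thebibliography}
\end{document}
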